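\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dodd}{\delta_{\rm o}}
\newcommand{\dev}{\delta_{\rm e}}

\begin{document}

\title{$SU(N)/H$: the Wess-Zumino-Witten terms that come from fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On $SU(3)/SU(2)$, every allowed level of the gauged Wess-Zumino-Witten (WZW) term
corresponds to fermions with an even number of colors. This relation is extended to
other cosets. For any compact connected $G$ and $H$, a multiple of each gauged WZW term
is a restriction of the WZW term of a chiral lagrangian. On $SU(N)/H$, the levels
produced by massive fermions are the multiples of an integer $k$. This integer is $1$
if the fundamental representation is real under $H$, $2$ if it is self-conjugate but
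not real, and a multiple of $12$ otherwise. Every multiple of $12$ occurs, on a coset
where topology allows level one. When the fundamental consists of $g$ Standard Model
generations, $k=12g$ for odd $g$ and $k=24g$ for even $g$.
\end{abstract}

\maketitle

\section{Introduction}

The coefficient of a Wess-Zumino-Witten (WZW) term~\cite{WZ,Witten} is subject to two
integrality conditions. One is topological: the exponentiated action must be single
valued. The other applies when the term is produced by heavy fermions~\cite{DF}, whose
anomaly fixes its coefficient. In QCD the two conditions agree.

Hill~\cite{Hill} showed that they also agree on $SU(3)/SU(2)\cong S^5$. He gauged the
action in closed form and identified it, at topological level $p$, with a limit of the
$SU(3)\times SU(3)/SU(3)$ action with $2p$ colors. The topological side is now
understood for general $G/H$. The invariant forms are classified~\cite{DW}, their
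gauging is known explicitly~\cite{HS,BK}, and on spin manifolds a WZW term exists for
every anomaly that is trivial on $H$~\cite{LOT,Yonekura}. Fermions realizing these
terms are known for chiral lagrangians and for spheres~\cite{DF,AW}.

This paper treats the fermionic side for general cosets. We first show that a multiple
of every gauged WZW term comes from fermions. We then determine which multiples are
needed for $G=SU(N)$, $N\ge3$, the only simple algebras with a cubic invariant. Let $V$
be the fundamental representation, and let $H$ be a closed connected subgroup on which
$V$ has no cubic anomaly. Measure the level in units of the anomaly of $V$. Let $k$ be
the least positive level produced by fermions, in any representation of $SU(N)$, that
all get mass from the Goldstone field. We prove that
\beq\label{main}
k=\begin{cases}
1, & V|_H \text{ real},\\
2, & V|_H \text{ self-conjugate but not real},\\
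\text{a positive multiple of }12, & V|_H \text{ not self-conjugate},
\end{cases}
\eeq
and that \emph{every positive multiple of $12$ occurs}. The set of values of $k$ is
therefore exactly $\{1,2,12,24,36,\dots\}$. The factor of two in Ref.~\cite{Hill} is an
instance of the second line. If $V$ consists of $g$ generations, and $H$ is any connected
group between the Standard Model group and $Spin(10)$, we find
\beq\label{gens}
k=12g\quad(g\text{ odd}),\qquad k=24g\quad(g\text{ even}).
\eeq

The closest earlier result is due to Yuan~\cite[Prop.~9.3]{Yuan}, in work on lattice
fermion measures. He showed that restrictions of anomaly-free $SU(n)$ multiplets to
$Spin(10)$, together with real representations, generate a multiple of the $\mathbf{16}$
exactly when that multiple is divisible by $12$. This contains the case $g=1$,
$H=Spin(10)$ of (\ref{gens}). It uses the reality of $\Lambda^2\mathbf{16}=\mathbf{120}$,
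which Fonseca had applied to family unification~\cite{Fonseca} and which we also use.
Our lower bounds start from the higher indices of Ref.~\cite{OP} and from congruences of
the kind introduced by Adams~\cite{Adams}.

Section~\ref{sec:general} sets up the gauged action, illustrates it on $SU(3)/SU(2)$,
and relates general cosets to chiral lagrangians. Section~\ref{sec:sun} derives
(\ref{main}) and (\ref{gens}) and realizes every multiple of $12$.
Section~\ref{sec:summary} lists consequences. Two arithmetic estimates are proved in
the Appendix.

\section{$G/H$ and the chiral lagrangian\label{sec:general}}

\subsection{Gauged topological action}

Let $G$ be compact and connected, and $H$ a closed connected subgroup. By a gauged WZW
term we mean a gauge-invariant five-form $\Omega$, built from $\phi\in G/H$ and the
gauge field, such that $d\Omega$ is an anomaly polynomial independent of $\phi$. The
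anomalous four-dimensional action is $2\pi\int_{M^5}(\Omega-{\rm CS})$, with ${\rm CS}$
the Chern-Simons form. Two such forms with the same anomaly differ by the derivative of
a gauge-invariant four-form, because $H^5_G(G/H;\mathbb R)=H^5(BH;\mathbb R)=0$. As in
Ref.~\cite{Hill}, the action is thus fixed up to gauge-invariant operators.

Take left-handed Weyl fermions $\chi$ in a unitary representation $(W,\rho)$ of $G$,
with an invariant coupling $\chi^TM(\phi)\chi$. If all of them are to be massive, $M$
at the base point must be a nondegenerate $H$-invariant symmetric form. Hence $W|_H$ is
real. Conversely, if $W|_H$ is real, choose a basis in which $\rho(H)$ is orthogonal and
put $M(\xi H)=\overline{\rho(\xi)}\rho(\xi)^\dagger$. We call such a $W$ \emph{massive}.

Let ${\cal A}$ be the antihermitian gauge field acting on $W$, and define
\beq
F=d{\cal A}+{\cal A}^2,\qquad
\beta=M^{-1}(dM-{\cal A}^TM-M{\cal A}),\qquad F'=-M^{-1}F^TM .
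\eeq
The connection ${\cal A}+s\beta$ has curvature $F_s=(1-s)F+sF'-s(1-s)\beta^2$. The
standard transgression formula~\cite{MSZ} gives
$\tr F'^3-\tr F^3=3\,d\int_0^1ds\,\tr\beta F_s^2$, and $\tr F'^3=-\tr F^3$. Therefore
\beq\label{omega}
\Omega_W=\frac{i}{96\pi^3}\tr\Big[\beta(F^2+F'^2)+\tfrac12\beta(FF'+F'F)
-\tfrac12\beta^3(F+F')+\tfrac1{10}\beta^5\Big]
\eeq
obeys $d\Omega_W=\frac16\tr_W(iF/2\pi)^3$, the anomaly of $W$. This is the term left
behind when the fermions are integrated out~\cite{DF}. If $G$ has $U(1)$ factors, adding
$ip_1\tr\beta/96\pi$ accounts for the mixed gravitational anomaly, where $p_1$ is the
Pontryagin form.

\subsection{$SU(3)/SU(2)$}

For a unit triplet $\Phi$, the matrix
\beq
\Sigma=\begin{pmatrix}\epsilon_{abc}\Phi^c&\Phi^*_a\\-\Phi^*_b&0\end{pmatrix}
\eeq
is the familiar antisymmetric unitary matrix of $SU(4)/Sp(4)\cong S^5$. Thus
$M=\Sigma\otimes i\sigma_2$ is a mass matrix for $W=2(\mathbf3+\mathbf1)$. Its anomaly
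is that of two triplets, so (\ref{omega}) is the $SU(3)$ action of Ref.~\cite{Hill} with
$|p|=1$, up to gauge-invariant operators. Here fermions reach every level that topology
allows.

\subsection{Equivalence to $U(n)\times U(n)/U(n)$\label{sec:equiv}}

Suppose $W_L$ and $W_R$ are representations of $G$ that are isomorphic under $H$. An
isometry $U_0$ between them defines an equivariant map
$U(\xi H)=\rho_L(\xi)U_0\rho_R(\xi)^{-1}$ from $G/H$ to a unitary group. The
representation $W_L\oplus\overline{W}_R$ is massive, and (\ref{omega}) becomes the gauged
chiral WZW term with one color, evaluated on $U(\phi)$.

A positive multiple of every WZW term with rational anomaly arises in this way. More
precisely, let $P$ be a $G$-invariant polynomial that vanishes on the Lie algebra of $H$
and is rational with respect to the weight lattice. For any degree $K$, we claim that
there are $W_L$, $W_R$ as above and an integer $n>0$ with
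\beq\label{multiple}
\tr_{W_L}e^X-\tr_{W_R}e^X=nP(X)+O(X^{K+1}).
\eeq
Four dimensions require $K=3$, and larger $K$ covers every even dimension.

To prove the claim, choose maximal tori $T_H\subset T$, and let $R$ be the ring of
rational Laurent polynomials on $T$. For each element $\sigma$ of the Weyl group, let
$I_\sigma$ be the ideal of functions vanishing on $\sigma T_H$. Put
$I=\bigcap_\sigma I_\sigma$. The sequence $0\to I\to R\to\bigoplus_\sigma R/I_\sigma$
remains exact on completion at the identity, since $R$ is
noetherian~\cite[Prop.~10.12]{AM}. The completions of $R$ and $R/I_\sigma$ are the
rings of power series on the Lie algebras of $T$ and $\sigma T_H$. The polynomial $P$
vanishes on each of the latter, so it lies in the completion of $I$. Some element of $I$
therefore agrees with $P$ through degree $K$. Averaging over the Weyl group and clearing
denominators gives a virtual character of $G$ that vanishes on $H$. This proves
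(\ref{multiple}).

\section{$SU(N)/H$\label{sec:sun}}

Write $\tr_WF^3=A(W)\tr_VF^3$. The anomalies $A(W)$ of massive representations form a
group $k\ZZ$, and $k>0$ by (\ref{multiple}). We may use virtual representations
$W_+-W_-$ whose restrictions are differences of real ones. Indeed,
$W_+\oplus\overline W_-$ is then massive and has the same anomaly.

\subsection{Anomaly and higher indices}

We identify a representation with its character, as a function of $x$ in the Cartan
subalgebra, and write $\psi^jf(x)=f(jx)$. Every virtual representation of $SU(N)$ has
the form $w(V)$. Here $w\in\ZZ[\lambda_1,\lambda_2,\dots]$, and $\lambda_i$ is replaced
by $\Lambda^iV$. Let $\varepsilon w=\dim w(V)$.

Define commuting derivations $\delta_j$ of this polynomial ring by
\beq
\delta_j\lambda(\tau)=(-1)^{j-1}\tau^j\lambda(\tau),\qquad
\lambda(\tau)=1+\sum_{i\ge1}\lambda_i\tau^i .
\eeq
These are standard operators on symmetric functions~\cite{Macdonald}. Only finitely many
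act nontrivially on a given $w$. On $V$ we have
$\log\lambda(\tau)=\sum_j(-1)^{j-1}\tau^j\psi^jV/j$. The chain rule then gives, for any
directional derivative $D$,
\beq\label{chain}
D\,w(V)=\sum_j(\delta_jw)(V)\;\psi^j(DV).
\eeq
Now expand $V=N+\sum_mu_m$ with $u_m=\tr x^m/m!$. Since $\psi^jV=N+\sum_mj^mu_m$, we
also have
\beq\label{taylor}
w(V)=\varepsilon\Big[\exp\Big(\sum_mu_m\partial_m\Big)w\Big],\qquad
\partial_m=\sum_jj^{m-1}\delta_j .
\eeq
The numbers $a_j=\varepsilon\delta_jw$, $A_m=\varepsilon\partial_mw$,
$A_{lm}=\varepsilon\partial_l\partial_mw$, and so on, are integers. Because $u_1=0$,
\beq\label{indices}
A=A_3=\sum_jj^2a_j,\qquad A_m=\sum_jj^{m-1}a_j .
\eeq
In particular $A(\psi^jV)=j^3$, and $A(WW')=A(W)\dim W'+A(W')\dim W$.

Adding a singlet to $V$ multiplies $\lambda(\tau)$ by $1+\tau$. This automorphism
commutes with every $\delta_j$, so singlets in $V|_H$ do not affect $k$.

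\subsection{Quantization condition}

If $V|_H$ is real then $k=1$. We now derive the other two lines of (\ref{main}).
Throughout, $w(V)$ is massive.

Suppose $V|_H$ is not self-conjugate. Then some odd $u_m$ is nonzero on $H$. Take the
least such $m$; it is at least $5$. The character $w(V)$ is even on $H$, so the term of
degree $m$ in (\ref{taylor}) vanishes there. Each monomial of that degree other than
$u_m$ contains a lower odd $u$. Hence $A_m=0$, and
\beq\label{twelve}
A=\sum_j(j^2-j^{m-1})a_j\in12\ZZ .
\eeq
The last step holds because every positive even power of $j$ is congruent to $j^2$
modulo $3$ and modulo $4$.

Suppose instead that $V|_H$ is self-conjugate but not real. Then $2V$ is massive, and we
must show that $A$ is even. Let $w_0$ be the longest Weyl element of $H$. Let $T'$ be the
subtorus of $T_H$ whose Lie algebra is fixed by $-w_0$. Conjugate representations have
equal characters on $T'$. Take $D$ along the sum $2\rho^\vee$ of the positive coroots,
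which is tangent to $T'$. A self-conjugate irreducible representation is real or
pseudoreal according as its weights are even or odd on $2\rho^\vee$~\cite{Bourbaki}.

Work modulo $2$ on $T'$. There $D$ annihilates real representations and conjugate
pairs, and it fixes each irreducible pseudoreal character. The latter are linearly
independent, since their highest weights remain distinct on $T'$. Thus $Dw(V)\equiv0$,
while $Q=DV\not\equiv0$. In the ring of Laurent polynomials over $\mathbb F_2$, let $Q$
vanish to order $s$ at the identity. We have $s\ge1$ because $u_1=0$. The operation
$\psi^j$ multiplies the leading form of $Q$ by $j^s$. The leading term of (\ref{chain})
then gives $\sum_jj^sa_j\equiv0$, so $A$ is even. This completes the proof of
(\ref{main}).

The same method gives exact values. Consider $SU(27)/E_6$. The invariants $u_m$ of the
$\mathbf{27}$ with $m=2,5,6,8,9,12$ freely generate all invariants~\cite{Coxeter}. The
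ninth-degree term of (\ref{taylor}) therefore forces $A_9=0$. Since
$252\mid j^8-j^2$ for all $j$, it follows that $252\mid k$. The real representation
$\Lambda^3\mathbf{27}=\mathbf{2925}$ has $A=\binom{27}2-4\cdot27+9=252$. Hence $k=252$.

We record one refinement for later use. Put
\beq
\dodd=\sum_{j\ {\rm odd}}\delta_j,\qquad \dev=\sum_{j\equiv2\ ({\rm mod}\ 4)}\delta_j .
\eeq
Modulo $2$, $\delta_j^2$ is a derivation that agrees with $\delta_{2j}$ on
$\lambda(\tau)$. So $\dodd^2\equiv\dev$. Also $\partial_2\equiv\partial_5\equiv\dodd$ and
$(\partial_3-\partial_5)/4\equiv\dev$. Whenever $A_5=0$, it follows that
\beq\label{quarter}
A/4\equiv\varepsilon\dodd^2w\equiv A_{25}\pmod2 .
\eeq

\subsection{$SU(16g)/Spin(10)$ and the Standard Model\label{sec:gens}}

Let $V=gS$, with $S$ the $\mathbf{16}$ of $Spin(10)$. Let $H\subset Spin(10)$ contain the
maximal torus of $SU(5)$. This includes the Standard Model group, for which we may drop
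the singlets and take $N=15g$. In the usual coordinates,
\beq
S+\overline S=\prod_{i=1}^5 2\cosh\frac{x_i}2,\qquad
S-\overline S=\Delta(x)\equiv\prod_{i=1}^5 2\sinh\frac{x_i}2 .
\eeq

For the upper bound, note that $V^2-g\psi^2V$ restricts to $2g^2\Lambda^2S$, which is
real. Its anomaly is $32g-8g=24g$. For odd $g$, half of it is still a virtual
representation:
\beq
\tfrac12(V^2-g\psi^2V)=g\Lambda^2V-\tfrac12(g-1)V^2,\qquad A=12g .
\eeq

For the lower bound, restrict to $x=(y,\theta_1-y,-\theta_1,\theta_2,-\theta_2)$, which
lies in the Cartan subalgebra of $SU(5)$. Put $t_i=e^{\theta_i}$ and
$d_m(t)=t^m-2+t^{-m}$. At $y=0$, both $V$ and $\overline V$ equal
\beq
V_0=g\,[d_1(t_1)+4][d_1(t_2)+4],
\eeq
and $\partial_y(V-\overline V)=g\,d_1(t_1)d_1(t_2)$. Differentiating
$w(V)=w(\overline V)$ with (\ref{chain}) gives
\beq\label{first}
\sum_j(\delta_jw)(V_0)\,d_j(t_1)\,d_j(t_2)=0 .
\eeq

Appendix~\ref{app:odd} shows, by setting $t_2=t_1^b$ for a suitable $b$, that
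(\ref{first}) forces the odd part of $3g$ to divide $A$. For odd $g$, combining this with
(\ref{twelve}) gives $12g\mid A$. For even $g$, Appendix~\ref{app:two} shows that the
$2$-part of $8g$ also divides $A$, so $24g\mid A$. This proves (\ref{gens}).

\subsection{The remaining multiples of $12$\label{sec:circle}}

Equation (\ref{gens}) yields all odd multiples of $12$ and all multiples of $48$. It
remains to realize $k=24g$ for each odd $g$. We do this with $H=U(1)$.

Define the even Laurent polynomials
\beq
\Theta_2(x)=\frac{\Delta(2x)}{\Delta(x)}=\prod_i2\cosh\frac{x_i}2,\qquad
\Theta_3(x)=\frac{\Delta(3x)}{\Delta(x)}=\prod_i(1+2\cosh x_i).
\eeq
For a prime $r>585$, to be chosen below, set
\beq\label{circleV}
V(x)=\Delta(x)+2\Delta(x/2)^2+\alpha\,\Theta_3(x/2)+\gamma\,\Theta_2(x/2),\qquad
\alpha=65g,\quad\gamma=(r-585)g .
\eeq
Every exponential in the first two terms occurs once in $\Theta_3(x/2)$, and its total
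coefficient in those two terms is at least $-64$. So $V$ has nonnegative
multiplicities, and its dimension is $N=243\alpha+32\gamma$.

Restrict $V$ to the circle
\beq
x=4\theta\,(s,1,1,b,b),\qquad s=9g^2,\qquad t=e^\theta .
\eeq
The positive integer $b$ is chosen by the Chinese remainder theorem to lie in the class
required by Appendix~\ref{app:odd} for each prime dividing $3g$. The charges are
integers. They are coprime, because $\Theta_2(x/2)$ contains odd charges that differ by
$2$. The odd part of $V$ is $\Delta$, so $u_1=u_3=0$ and $u_5\ne0$. We have therefore
defined an anomaly-free subgroup $U(1)\subset SU(N)$. For $U(1)$, self-conjugate
representations are real.

\emph{Upper bound.} Consider the self-conjugate virtual representation
\beq
Z=V\overline V-\Lambda^2V-\Lambda^2\overline V
=\tfrac12\big[\psi^2(V+\overline V)-(V-\overline V)^2\big].
\eeq
On $H$ it equals $\alpha\Theta_3+\gamma\Theta_2$. It follows that
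$ZV-\alpha\psi^3V-\gamma\psi^2V$ is massive. Its anomaly is
$N-27\alpha-8\gamma=24gr$. Thus $k\mid24gr$.

\emph{Lower bound at $2$.} With $x^2=\sum_ix_i^2$, we have $u_7=u_5x^2/24$ and
$u_2=(81\alpha/4+\gamma)x^2$. The terms of degrees five and seven in (\ref{taylor}) give
\beq
A_5=0,\qquad A_7=-6(81\alpha+4\gamma)A_{25}.
\eeq
By (\ref{indices}), $A_7\equiv A_5\pmod8$. Since $\alpha$ is odd, $A_{25}$ is even, and
(\ref{quarter}) gives $8\mid A$.

\emph{Lower bound at odd primes.} Let $x_1=y$ vary independently of $\theta$, and put
$Y=e^{y/4}$. The Laurent polynomial $w(V)-w(\overline V)$ changes sign under $Y\to Y^{-1}$.
It thus equals $(Y-Y^{-1})Q(Y,t)$, where $Q$ has integer coefficients. By (\ref{chain}),
\beq
Q(1,t)=4\sum_j(\delta_jw)(V_0)\,d_{4j}(t)\,d_{4bj}(t).
\eeq
Here $V_0=V|_{y=0}$ is divisible by $g$, since the first two terms of (\ref{circleV})
vanish at $y=0$. On $H$ we have $Q(t^s,t)=0$, so $t^s-1$ divides $Q(1,t)$.
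Appendix~\ref{app:odd} now gives $3g\mid A$.

\emph{Removal of $r$.} Choose $r$ not to divide $2925\,g\,(s^2+2+2b^2)$. As a polynomial
in $d_1$,
\beq\label{simple}
V+\overline V-2N=8g(2925+4r)(s^2+2+2b^2)\,d_1+O(d_1^2),
\eeq
and the linear coefficient is prime to $r$. Let $B\subset\ZZ[d_1]$ be the ring generated
by the restrictions of the $\Lambda^i(V\oplus\overline V)$. Let $\mathfrak m\subset B$ be
the ideal of elements whose dimension is divisible by $r$.

For each charge $q$, the functions $t^{\pm q}$ are roots of a monic polynomial over $B$.
The charges are coprime, so $\ZZ[d_1]$ is a finite $B$-module. At a common zero of
$\mathfrak m$ in characteristic $r$, every $t^q$ equals $1$, and so $t=1$. By
(\ref{simple}) this zero is simple in $d_1$. Therefore
$\ZZ[d_1]=B+\mathfrak m\ZZ[d_1]$. Nakayama's lemma~\cite[Cor.~2.5]{AM} supplies
$\nu\in B$ with $\dim\nu\equiv1\pmod r$ and $\nu\,\ZZ[d_1]\subset B$.

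Both $\nu$ and $\nu'=\nu\Theta_2$ then lift to self-conjugate virtual representations of
$SU(N)$. The combination $\nu\psi^2V-\nu'V$ is massive. Its anomaly, $-24\dim\nu$, is
prime to $r$. Together with $24g\mid k\mid24gr$, this proves $k=24g$. Every positive
multiple of $12$ is now realized.

\subsection{$SU(5)/U(1)$}

Large $k$ does not require large $N$. For $n\ge2$, consider the charges
\beq
q=(1-n^3,\;-1-n^3,\;-n-2n^2-n^4,\;-n+2n^2+n^4,\;2n+2n^3).
\eeq
They are nonzero and satisfy $\sum q_i=\sum q_i^3=0$ (see Ref.~\cite{CDF} for the general
solution). We show that every prime $p\ge5$ dividing $n$ divides $k$.

Let $e_i$ be the elementary symmetric functions of the charges, and $P_m=\sum_iq_i^m$.
Since $e_1=e_3=0$,
\beq
\sum_{m\ {\rm odd}}\frac{P_m}{m}z^m=\operatorname{artanh}\frac{e_5z^5}{1+e_2z^2+e_4z^4}.
\eeq
Modulo $p$ the charges are $(1,-1,0,0,0)$. Hence $P_m/(me_5)\equiv1\pmod p$ for odd $m$
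with $5\le m\le p+2$. So $u_m/e_5$ is $p$-integral for odd $m\le p$, while $u_{p+2}/e_5$
has one factor of $p$ in its denominator.

Divide the term of degree $p+2$ in (\ref{taylor}) by $e_5$. Every contribution other than
$A_{p+2}u_{p+2}/e_5$ is $p$-integral, so $p\mid A_{p+2}$. Finally
$A\equiv A_{p+2}\pmod p$ by (\ref{indices}). Thus $k$ is unbounded on the cosets
$SU(5)/U(1)$.

\section{Summary\label{sec:summary}}

The agreement between topology and fermions on $SU(3)/SU(2)$ persists on every coset up
to a finite multiple. On $SU(N)/H$ the least fermionic level is $1$, $2$ or a multiple
of $12$, and each of these values occurs.

The large values are not topological restrictions. In all our chiral examples, $V|_H$ is
an anomaly-free representation of $U(1)$ or $E_6$, or is restricted from spinors of
$Spin(10)$. These have no global anomaly on spin
manifolds~\cite{GM},~\cite[Prop.~2.4]{Yuan}. A WZW term therefore exists at level
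one~\cite{LOT,Yonekura}. For three generations, $SU(45)$ broken to the Standard Model
group admits every integer level, but massive fermions produce only the multiples of
$36$.

The bound extends the even-color constraint of Ref.~\cite{Hill} on strongly coupled
completions. Consider any gauge theory with $SU(N)$ flavor symmetry in which all
fermions can be given $H$-invariant masses. Its fermions form a massive representation,
so its 't~Hooft anomaly lies in $k\ZZ$. The decoupling construction of Ref.~\cite{Hill}
can reach lower levels. It places the right-handed fermions in a representation of a
separately gauged copy of $H$, so that their masses preserve only a diagonal subgroup.
On $SU(3)/SU(2)$ this extra gauge field can be traded for additional fermions. In our
chiral examples, no enlargement of the fermion content can replace it at level one.

We have assumed that $H$ is connected and that the fermions transform linearly under
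$G$. For an arbitrary chiral embedding we obtain divisibility conditions on $k$, but not
a closed formula.

\appendix

\section{Arithmetic identities}

Both estimates apply a linear functional $L$ to an identity such as (\ref{first}). The
functional is chosen so that the constant terms $a_j$ assemble into the anomaly, while
the remaining terms are highly divisible. We write $v$ for the $p$-adic valuation and
$\ZZ_p$ for the $p$-adic integers.

Let $V_0(t)=V_0(t^{-1})$ be a character of dimension $N$ that is divisible by $g$. Expand
\beq
f_j\equiv(\delta_jw)(V_0)=a_j+\sum_{m\ge1}c_{jm}d_m,\qquad c_{jm}\in\ZZ .
\eeq
Applying (\ref{chain}) to $\delta_jw$ with $D=t\,d/dt$ gives
\beq\label{cdiv}
\sum_mm\,c_{jm}(t^m-t^{-m})=\sum_l(\delta_l\delta_jw)(V_0)\,\psi^l(DV_0).
\eeq
In particular $g\mid m\,c_{jm}$.

\subsection{Odd primes\label{app:odd}}

Let $p$ be odd, let $h$ be $1$ or $4$, and put $\eta_j=d_{hj}d_{hbj}$. We show that, for
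$b$ in a suitable class modulo $p^2$,
\beq\label{oddclaim}
4\sum_jf_j\eta_j\in(t^s-1)\ZZ[t,t^{-1}]\quad\text{and}\quad s\in3pg\,\ZZ_p
\quad\Longrightarrow\quad A\in3g\,\ZZ_p .
\eeq
Section~\ref{sec:gens} uses $h=1$, $s=0$. Section~\ref{sec:circle} uses $h=4$, $s=9g^2$,
with $p\mid3g$.

Define
\beq
L(t^n)=\varphi(n)=n^2\log_pn,\qquad\varphi(0)=0,
\eeq
where $\log_p$ is the $p$-adic logarithm with $\log_pp=\log_p(-1)=0$. The function
$\varphi$ is even, takes values in $p\ZZ_p$, and obeys $\varphi(pn)=p^2\varphi(n)$.

We need two bounds, valid for all integers $n$, $s$, $m$:
\beq\label{bounds}
\varphi(n+s)-\varphi(n)\in s\,\ZZ_p,\qquad L(t^nd_m)\in3m^2\,\ZZ_p .
\eeq
They are immediate if the step $s$ or $m$ is prime to $p$. If $p$ divides both $n$ and
the step, they follow inductively from $\varphi(pn)=p^2\varphi(n)$. If $p$ divides the
step but not $n$, they follow from
\begin{align}
\varphi(n+s)-\varphi(n)&=(2ns+s^2)\log_pn+(n+s)^2\log_p(1+s/n),\nonumber\\
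L(t^nd_m)&=2m^2\log_pn+3m^2-\sum_{i=4,6,\dots}\frac{4\,m^i}{i(i-1)(i-2)\,n^{i-2}},
\end{align}
using $v\big(i(i-1)(i-2)\big)\le i-3$.

Next we claim that
\beq\label{etabound}
L(\eta_jd_m)\in3pm\,\ZZ_p .
\eeq
For $p\mid m$ this follows from (\ref{bounds}). For $p\nmid m$ and $p\ge5$ it follows from
$\varphi\in p\ZZ_p$. For $p=3$, we have $\varphi(n)\equiv n^2(n^2-1)/2\pmod9$ for all $n$.
This quartic contributes zero, since $\eta_jd_m$ vanishes to sixth order at $t=1$. That
proves (\ref{etabound}).

Since $d_1d_b$ has vanishing second moment and $\log_p$ is additive,
\beq
L(\eta_j)=h^2j^2\kappa,\qquad \kappa=2[\varphi(b+1)-2\varphi(b)+\varphi(b-1)] .
\eeq
We have $\varphi(0)=\varphi(1)=0$ and $\varphi(1+p)\equiv p\pmod{p^2}$. So there is a
least $b\ge1$ with $\varphi(b+1)\notin p^2\ZZ_p$, and for this $b$ we have $v(\kappa)=1$.
By (\ref{bounds}), the same holds throughout its class modulo $p^2$.

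Now apply $L$ to the hypothesis of (\ref{oddclaim}). The first bound in (\ref{bounds})
gives
\beq
h^2\kappa A+\sum_{j,m}c_{jm}L(\eta_jd_m)\in s\,\ZZ_p\subset3pg\,\ZZ_p .
\eeq
By (\ref{cdiv}) and (\ref{etabound}), each term of the sum lies in $3pg\,\ZZ_p$. Dividing
by $h^2\kappa$ proves (\ref{oddclaim}).

\subsection{The prime $2$\label{app:two}}

Let $g$ be even and assume (\ref{first}). We show that $A\in8g\,\ZZ_2$. Set $t_1=t_2=t$,
so that
\beq\label{DV0}
\sum_jf_jd_j^2=0,\qquad DV_0=2g\,[\,t^2-t^{-2}+2(t-t^{-1})\,] .
\eeq
By (\ref{cdiv}), $2g\mid m\,c_{jm}$. The same holds for the coefficients of
$(\delta_l\delta_jw)(V_0)$, which are therefore even at $t^m$ unless $4\mid m$. Using this
again in (\ref{cdiv}) gives $4g\mid c_{jm}$ for odd $m$.

Take $L(t^n)=n^2v(n)$, with $L(1)=0$. Then $L(d_j^2)=8j^2$, and (\ref{DV0}) becomes
\beq\label{Atheta}
A=-\sum_{j,m}c_{jm}\,\vartheta_{jm},\qquad
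\vartheta_{jm}=\tfrac18L(d_j^2d_m)=\tfrac14L(t^{2j}d_m)-L(t^jd_m)+\tfrac32m^2v(m).
\eeq

Write $\mu=v(m)$, and let $[\,\cdot\,]$ be $1$ or $0$ according as the statement inside is
true or false. We have
\beq\label{second}
L(t^nd_m)\equiv4^\mu\big(2\min(v(n),\mu)+4\,[v(n)=\mu]\big)\pmod{8\cdot4^\mu}.
\eeq
For $v(n)\ne\mu$ this follows from $v(n\pm m)=\min(v(n),\mu)$. For $v(n)=\mu$, one of
$(n\pm m)/2^\mu$ is twice an odd number and the other is divisible by $4$, which gives
the extra term. Substituting (\ref{second}) in (\ref{Atheta}),
\beq
\vartheta_{jm}\equiv\tfrac12\,4^\mu\big(\min(v(j)+1,\mu)+2\,[v(j)+1=\mu]+3\mu\big)
\pmod{2\cdot4^\mu}.
\eeq
Thus $\vartheta_{jm}$ is even for odd $m$. For even $m$, taking $\mu=1$, $\mu=2$ and
$\mu\ge3$ in turn gives
\beq
\vartheta_{jm}\equiv2m\,[j\text{ odd}]\,[8\nmid m]\pmod{4\cdot2^\mu}.
\eeq
With the divisibility of the $c_{jm}$, we obtain
\beq\label{Amod}
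A\equiv4g\sum_{j\ {\rm odd}}\;\sum_{8\nmid m}\frac{m\,c_{jm}}{2g}\pmod{8g\,\ZZ_2}.
\eeq

To evaluate the inner sum, divide (\ref{cdiv}) by $2g$ and reduce modulo $2$:
\beq
\sum_m\frac{m\,c_{jm}}{2g}\,d_m\equiv\sum_l(\delta_l\delta_jw)(V_0)\,d_{2l}.
\eeq
Modulo $2$, $(\delta_l\delta_jw)(V_0)$ is $\varepsilon\delta_l\delta_jw$ plus a sum of
$d_n$ with $4\mid n$. For such $n$, $d_nd_{2l}\equiv d_{2l+n}+d_{2l-n}$, and the two
subscripts are congruent modulo $8$. These terms cancel in the inner sum of
(\ref{Amod}), leaving $\sum_{4\nmid l}\varepsilon\delta_l\delta_jw$. Hence
\beq\label{almost}
A\equiv4g\,\big(\varepsilon\dodd^2w+\varepsilon\dodd\dev w\big)\pmod{8g\,\ZZ_2}.
\eeq
It remains to show that both terms in parentheses are even. Since $g$ is even,
(\ref{almost}) already gives $8\mid A$. The first term is then even by (\ref{quarter}).

For the second term, return to independent $t_1$, $t_2$ and put $\sigma_i=\theta_i^2$.
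We have
\begin{align}
d_j(t_1)d_j(t_2)&=j^4\sigma_1\sigma_2\Big[1+\frac{j^2(\sigma_1+\sigma_2)}{12}
+\frac{j^4(\sigma_1^2+\sigma_2^2)}{360}+\frac{j^4\sigma_1\sigma_2}{144}+\dots\Big],\nonumber\\
V_0&=g\Big[16+4(\sigma_1+\sigma_2)+\frac{\sigma_1^2+\sigma_2^2}3+\sigma_1\sigma_2+\dots\Big].
\end{align}
Expand (\ref{first}) using (\ref{taylor}). The coefficients of $\sigma_1^3\sigma_2$ and
$\sigma_1^2\sigma_2^2$ give
\begin{align}
A_9+120g\,A_{27}+120g\,A_{45}+2880g^2A_{225}&=0,\nonumber\\
A_9+96g\,A_{27}+144g\,A_{45}+2304g^2A_{225}&=0 .
\end{align}
Their difference yields $A_{27}-A_{45}+24gA_{225}=0$. Modulo $4$,
$\partial_5\equiv\partial_7\equiv\dodd$ and $\partial_2-\partial_4\equiv2\dev$. Therefore
$2\varepsilon\dodd\dev w\equiv0\pmod4$, and (\ref{almost}) gives $A\in8g\,\ZZ_2$.

\end{document}
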